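\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Je}{J_{\rm eff}}
\journal{}
\begin{document}
\begin{frontmatter}
\title{Phase diagram for the spin-$3/2$ quantum Blume-Capel model in a transverse crystal field: rigorous results beyond the mean-field level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study the ferromagnetic Blume-Capel model with longitudinal and transverse crystal fields, $\Delta$ and $\Gamma$, on the hypercubic lattice in $d\ge2$ dimensions. For spin $3/2$, $\Delta=0$ and large $\Gamma$, mean-field theory predicts a paramagnet down to absolute zero. We prove that this prediction fails in every such dimension. For every half-odd-integer spin $S$ and all $\Delta$ and $\Gamma$, the model is ordered below a constant times $J^{2S}/(J+|\Gamma|)^{2S-1}$. For $S=3/2$ we find the exact asymptotic form of the critical temperature in a strong crystal field, uniformly in the ratio of the two fields. At $\Delta=0$, $\Gamma\to+\infty$, it is $9\theta_dJ^3/(256\Gamma^2)$, where $\theta_d$ is the critical temperature of the Ising model. We also obtain the ground-state phase diagram, which contains a line of purely octupolar order. For $d\ge3$ and an explicit range of $\Gamma$, we prove that the first-order transition between ordered phases survives at positive temperature.
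\end{abstract}
\end{frontmatter}

\section{Introduction}
\label{intro}

A crystal field that does not commute with the exchange is a simple source of quantum fluctuations in an Ising magnet. For spin $1$ its effect is well understood. The ground state maps onto that of the spin-$1/2$ Ising model in a transverse field \cite{oitmaa}, the chain is solvable \cite{yang}, and a strong enough field destroys the order.

Less is known for spin $3/2$. Carvalho and Plascak \cite{cp} drew the phase diagram in the mean-field approximation (MFA), extending the effective-field studies that they review. They found two kinds of ordered phase, $O_{3/2}$ and $O_{1/2}$, and several multicritical points. With no longitudinal crystal field, they found a first-order transition to a paramagnet that extends to absolute zero. Related studies of random anisotropies, of a monolayer and of spin $5/2$ also use the MFA \cite{random,mono,salgado}. The closest exact result is due to Oitmaa and von Brasch \cite{oitmaa}, who mapped the spin-$3/2$ ground state onto a spin-$1/2$ Ising model in longitudinal and transverse fields. That mapping does not describe positive temperatures, and we know of no rigorous treatment of this model at $T>0$.

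Here we analyse, without approximation, the Hamiltonian
\begin{equation}
\label{ham}
{\cal H}=-J\sum_{\langle i,j\rangle}S_i^zS_j^z-\Delta\sum_i(S_i^z)^2-\Gamma\sum_i(S_i^x)^2,\qquad J>0,
\end{equation}
on the hypercubic lattice of dimension $d\ge2$. Our main result is that no crystal field destroys the order at low temperature (Theorem \ref{thm1}). The ground state is therefore never the paramagnet predicted by the MFA. Theorem \ref{thm2} locates the true transition in a strong field and shows that the temperature scale in Theorem \ref{thm1} is optimal for $S=3/2$. Theorems \ref{thm3} and \ref{thm4} concern the magnetisation and the $O_{3/2}$--$O_{1/2}$ transition.

Ordering through virtual crystal-field excitations is a known mechanism in other magnets \cite{rau}, and there are general methods for the lifting of degeneracies at weak coupling and very low temperature \cite{dffr}. Theorem \ref{thm1} needs no small coupling, and Theorem \ref{thm2} reaches the transition itself. We use the chessboard estimates of Refs.~\cite{fl,fils} and the infrared bounds of Ref.~\cite{dls}. The main new step is a lower bound on the free energy of a domain wall that remains valid where the magnetic moment vanishes.

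Section \ref{method} derives this bound and a strong-field expansion. Section \ref{res} states, proves and discusses the results, and Section \ref{con} lists what remains open. Three auxiliary lemmas are proved in the Appendix.

\section{Bounds and expansions for the free energy}
\label{method}

We set $k_B=1$ and $\beta=1/T$. The lattice is a torus with $N=L^d$ sites, where $L\ge8$ is a multiple of four. The letters $c$ and $C$ denote positive constants that depend only on $d$ and $S$ and may change from line to line.

\subsection{Conserved variables}

Let $S$ be a half-odd integer. Up to a constant,
\begin{equation}
\label{ham2}
{\cal H}=-J\sum_{\langle i,j\rangle}S_i^zS_j^z-D\sum_i(S_i^z)^2-\sum_iV_i,
\end{equation}
where $D=\Delta-\Gamma/2$ and $V=\frac14|\Gamma|[(S^+)^2+(S^-)^2]$. For $\Gamma<0$ we have rotated the spins by $\pi/2$ about the $z$-axis. We write $g=\|V\|\le S^2|\Gamma|/2$.

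Since $V$ changes $S^z$ by two units, every operator
\[
\sigma_i=(-1)^{S-S_i^z}
\]
commutes with ${\cal H}$. Hence $Z=\sum_\sigma Z_\sigma$, a sum over Ising configurations. Because $2S$ is odd, $\sigma_i$ changes sign with $S_i^z$. Thus $\sigma_i=q(S_i^z)$ for an odd polynomial $q(x)=\sum_nq_nx^n$ of degree at most $2S$.

The entries of $V$ are non-negative, so the Dyson series gives
\begin{equation}
\label{path}
Z=\int\prod_id\nu(s_i)\prod_{\langle i,j\rangle}\exp\Big(J\int_0^\beta s_i(t)s_j(t)\,dt\Big).
\end{equation}
Here $\nu$ is a finite positive measure on periodic paths with values in $\{-S,\dots,S\}$. A path carries the factor $\exp(D\int s^2dt)$ and one matrix element of $V$ for each jump. The measure is invariant under $s\to-s$, and $\sigma$ is constant along each path.

By a \emph{state} we mean any limit of torus Gibbs states as $L\to\infty$. For a cube $\Lambda$ let $S^z_\Lambda=|\Lambda|^{-1}\sum_{i\in\Lambda}S_i^z$. The spontaneous magnetisation $M\ge0$ is defined by $M^2=\lim_{\Lambda\uparrow\mathbb Z^d}\av{(S_\Lambda^z)^2}$. The model is \emph{ordered} if $\inf_x\av{\sigma_0\sigma_x}>0$ in every state, which means that spin-flip symmetry is broken. It is \emph{paramagnetic} if, in every state, $\av{\sigma_0\sigma_x}$ decays exponentially and $M=0$.

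For $S=3/2$, the variable $\sigma=\frac43(S^z)^3-\frac73S^z$ contains the octupole moment. Each site factorises into $\sigma$ and a pseudospin $\tau$, with
\begin{equation}
\label{tau}
S^z=\sigma\phi,\quad \phi=\tfrac12+\tau^z=(S^z)^2-\tfrac34,\quad V=g\tau^x,\quad g=\tfrac{\sqrt3}{2}|\Gamma| .
\end{equation}
In this case we shall use the Falk-Bruch inequality \cite{dls}. Let $O=\sum_i\gamma_iS_i^z$, and let $\bar O$ be its time average in (\ref{path}). Since $[O^*,[{\cal H},O]]=4g\sum_i|\gamma_i|^2\tau_i^x$, the inequality gives
\begin{equation}
\label{fb}
\av{O^*O}\le\av{|\bar O|^2}+\Big(\beta g\,\av{|\bar O|^2}\sum_i|\gamma_i|^2\Big)^{1/2}.
\end{equation}

\subsection{Free energy of a domain wall}

Let $Z_+$ be $Z_\sigma$ for $\sigma\equiv+1$. Let $Z_{\rm str}$ be $Z_\sigma$ for the stripes $++--++--\cdots$ along the first axis, constant in the other directions. Put
\[
\rho=(Z_{\rm str}/Z_+)^{2/N},\qquad {\cal E}=\frac{J^{2S}}{(J+|\Gamma|)^{2S-1}} .
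\]

\begin{proposition}
\label{wall}
For all $\Delta$, $\Gamma$ and $L$, and for $\beta{\cal E}\ge1$, one has $\rho\le e^{-c\beta{\cal E}}$.
\end{proposition}

The usual Cauchy-Schwarz argument writes the weight of a bond as a scalar product and yields only $\rho\le1$. We choose a different factorisation of the same weight, in which both factors are shorter.

\begin{proof}
\emph{Step 1: one bond during a short time.} Let
\[
Q=\max_{|x|\le S}|q(x)|,\qquad G=\max\Big\{1+8(1+Q)^2,\ \sum_nn!\,q_n^2\Big\}.
\]
Take $\delta_0=c/(J+|\Gamma|)$ with $c\le1$ so small that $J\delta_0\le\min\{1,S^{-2}\ln2\}$ and $8Gg\delta_0\le1$. Since $\beta\ge1/{\cal E}\ge\delta_0$, we can cut $[0,\beta]$ into equal intervals of length $\delta\in[\delta_0/2,\delta_0]$. Set
\[
\alpha=J\delta,\qquad \kappa^2=\alpha^{2S}/G\le\tfrac14 .
\]

On one interval $I$, the weight of a bond is ${\cal K}(s,s')=\exp(J\int_Iss'dt)$, and $\frac12\le{\cal K}\le2$. Let $\bar s$ be the average of $s$ over $I$, and abbreviate $q=q(\bar s)$, $q'=q(\bar s')$. We claim that the kernel ${\cal K}-1-\kappa^2qq'$ is positive semidefinite. First,
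\[
{\cal K}-e^{\alpha\bar s\bar s'}=e^{\alpha\bar s\bar s'}\Big[\exp\Big(J\int_I(s-\bar s)(s'-\bar s')\,dt\Big)-1\Big]
\]
is a product of positive semidefinite kernels. Secondly, $e^{\alpha xx'}-1=\sum_{n\ge1}f_n(x)f_n(x')$ with $f_n(x)=(\alpha^n/n!)^{1/2}x^n$. The function $\kappa q$ is a linear combination of these $f_n$, and the squares of its coefficients sum to $\kappa^2\sum_nn!\,q_n^2\alpha^{-n}\le1$. Hence $e^{\alpha xx'}-1-\kappa^2q(x)q(x')$ is positive semidefinite, which proves the claim.

There is therefore a bounded map $\xi$ into a real Hilbert space such that ${\cal K}=1+\kappa^2qq'+\xi(s)\cdot\xi(s')$. Define
\[
u_\pm(s)=\Big(\frac{1\mp\kappa^2q}{\sqrt{1-\kappa^2}},\ \frac{\kappa(q\mp1)}{\sqrt{1-\kappa^2}},\ \xi(s)\Big).
\]
Direct multiplication gives
\begin{align}
u_+(s)\cdot u_-(s')&={\cal K}(s,s'),\label{upm}\\
u_+(s)\cdot u_+(s')&={\cal K}(s,s')+\frac{2\kappa^2}{1-\kappa^2}\,(1-q-q'+\kappa^2qq').\label{upp}
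\end{align}
As $q$ is odd, we also have $u_-(-s)\cdot u_-(-s')=u_+(s)\cdot u_+(s')$.

Suppose that both paths have $\sigma=+1$, and that together they jump $\ell$ times in $I$. If $\ell=0$, then $q=q'=1$ and (\ref{upp}) equals ${\cal K}-2\kappa^2$, which lies between $0$ and ${\cal K}(1-\kappa^2)$. If $\ell\ge1$, the last term in (\ref{upp}) has modulus at most $4\kappa^2(1+Q)^2\le(G-1)\kappa^2{\cal K}$. In both cases
\begin{equation}
\label{gain}
|u_+(s)\cdot u_+(s')|\le{\cal K}(s,s')\exp(-\kappa^2+G\kappa^2\ell).
\end{equation}

\emph{Step 2: H\"older's inequality.} The striped configuration consists of $L/2$ slabs of alternating sign, each made of two lattice planes. Let ${\bf s},{\bf s}'$ be the paths in the two planes of a slab of sign $\pm$. Let $dm_\pm({\bf s},{\bf s}')$ be their weight in (\ref{path}), including all bonds inside the slab. Let ${\bf u}_\pm({\bf s})$ be the tensor product of $u_\pm$ over the sites of a plane and over the time intervals. The operators
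\[
{\cal T}_\pm=\int|{\bf u}_\pm({\bf s})\rangle\langle{\bf u}_\pm({\bf s}')|\,dm_\pm({\bf s},{\bf s}')
\]
are of trace class. They are self-adjoint because $m_\pm$ is symmetric. By (\ref{upm}), $Z_{\rm str}=\Tr({\cal T}_+{\cal T}_-)^{L/4}$. Since $L/2$ is even, H\"older's inequality for traces and the spin-flip symmetry give
\[
Z_{\rm str}\le\big(\Tr{\cal T}_+^{L/2}\big)^{1/2}\big(\Tr{\cal T}_-^{L/2}\big)^{1/2}=\Tr{\cal T}_+^{L/2}.
\]

\emph{Step 3: the cost of jumps.} The last trace is the path integral for $Z_+$, with ${\cal K}$ replaced by (\ref{upp}) on the $N/2$ bonds between slabs. Each site belongs to exactly one of these bonds. By (\ref{gain}), we gain a factor $e^{-\kappa^2}$ per bond and interval, and we pay $e^{G\kappa^2}$ per jump.

The payment amounts to replacing $V$ by $e^{G\kappa^2}V$. Since $G\kappa^2\le1$, this changes the Hamiltonian by at most $2G\kappa^2gN$ in norm. Therefore
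\[
\frac{Z_{\rm str}}{Z_+}\le\exp\Big(-\frac{\kappa^2\beta N}{2\delta}+2G\kappa^2g\beta N\Big)\le\exp\Big(-\frac{\kappa^2\beta N}{4\delta}\Big).
\]
Finally, $\kappa^2/\delta=J^{2S}\delta^{2S-1}/G\ge c\,{\cal E}$.
\end{proof}

Call a bond \emph{broken} if $\sigma_i\ne\sigma_j$, and let $n(\sigma)$ be the number of broken bonds. The next lemma is the Peierls argument of Refs.~\cite{fl,fils}.

\begin{lemma}
\label{peierls}
(i) If $\rho\le1$, then $Z_\sigma\le Z_+\rho^{n(\sigma)/2d}$ for every $\sigma$.

(ii) There is $\rho_0=\rho_0(d)>0$ with the following property. If $\rho\le\bar\rho\le\rho_0$ for all large $L$, then every state satisfies $1-\av{\sigma_0\sigma_x}\le C\bar\rho\le\frac12$ for all $x$.
\end{lemma}

\begin{proof}
The bond weights in (\ref{path}) are positive semidefinite kernels. The measure is thus reflection positive across planes that bisect bonds. Tile the torus by translates of one bond, in one of the $2d$ ways compatible with these reflections.

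The chessboard estimate \cite{fils,biskup} bounds the probability of an intersection of events on distinct tiles by $\prod\mathfrak z({\cal A})$. Here $\mathfrak z({\cal A})$ is the probability that the reflections of ${\cal A}$ occur on all tiles, raised to the power $2/N$. The function $\mathfrak z$ is subadditive. In our case
\[
\mathfrak z(++)=\mathfrak z(--)=(Z_+/Z)^{2/N},\qquad \mathfrak z(+-)=\mathfrak z(-+)=\rho\,(Z_+/Z)^{2/N}.
\]
One of the tilings contains at least a fraction $1/2d$ of any given set of bonds. This proves (i). For $\bar\rho\le\frac12$ it also shows that any $n$ given bonds are all broken with probability at most $(2\bar\rho)^{n/2d}$.

The last bound passes to the limit $L\to\infty$. At most $C^n$ connected sets of $n$ dual plaquettes contain a given plaquette. For small $\bar\rho$, the broken bonds therefore form no infinite contour. If $\sigma_0\ne\sigma_x$, a finite contour of size $n\ge2d$ then surrounds $0$ or $x$. This has probability at most $2\sum_{n\ge2d}nC^n(2\bar\rho)^{n/2d}\le C\bar\rho$.
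\end{proof}

\subsection{Strong-field expansion}
\label{strong}

From now on $S=3/2$, except in Theorem \ref{thm1}. The crystal field splits each site into two doublets, separated by $2R$. Define
\begin{equation}
\label{Ra}
R=\sqrt{\Delta^2-\Delta\Gamma+\Gamma^2},\qquad a=\frac12+\frac{2\Delta-\Gamma}{2R}.
\end{equation}
In the eigenbasis of $-D\tau^z-g\tau^x$, and up to a constant,
\begin{equation}
\label{ham3}
{\cal H}=2R\sum_iP_i-J\sum_{\langle i,j\rangle}\sigma_i\sigma_j\phi_i\phi_j,\qquad
\phi=\begin{pmatrix}a&r\\ r&1-a\end{pmatrix}.
\end{equation}
Here $P$ projects onto the upper doublet, and $r=(\frac34+a-a^2)^{1/2}$. The moment $a$ of the lower doublet vanishes on two rays: $\Delta=0$, $\Gamma>0$, and $\Delta=\Gamma<0$. Set
\begin{equation}
\label{jeff}
\Je=Ja^2+\frac{9J^3}{256R^2},\qquad K=\beta\Je,\qquad \eta=\frac JR .
\end{equation}

For a bond $b=\langle i,j\rangle$ write $\sigma_b=\sigma_i\sigma_j$. An \emph{interaction} $w_X$ is a real polynomial in the variables $\sigma_b$, $b\in X$, where $X$ is a connected set of bonds. Its norm $\|w_X\|$ is the sum of the moduli of its coefficients.

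\begin{proposition}
\label{expansion}
Fix $c_0=c_0(d)>0$. If $\eta$ is small enough and $\beta J\ge c_0$, then
\[
\ln Z_\sigma={\rm const}+K\sum_b\sigma_b+\sum_Xw_X,\qquad
\|w_X\|\le CK\eta\,(C\eta)^{\max\{|X|-4,0\}},
\]
uniformly in $L$, $\beta$ and $a$.
\end{proposition}

\begin{proof}
Replace $J\sigma_b$ in (\ref{ham3}) by a complex variable $z_b$, and allow $\phi$ to be any complex matrix with $\|\phi\|\le2$. By Lemma \ref{zerofree} of the Appendix, $\ln Z$ is analytic for $|z_b|\le cR$. Write it as $\sum_{\bf n}\psi_{\bf n}z^{\bf n}$, where ${\bf n}=(n_b)$ is a multi-index.

For ${\bf n}\ne0$, the coefficient $\psi_{\bf n}$ can be computed on the graph formed by the support of ${\bf n}$. It vanishes unless this graph is connected. Cauchy's estimate on that graph gives
\begin{equation}
\label{cauchy}
|\psi_{\bf n}|\le\beta R\,(C/R)^{|{\bf n}|}.
\end{equation}
A second use of Cauchy's estimate shows that $\psi_{\bf n}$ is Lipschitz in $\phi$ on the ball $\|\phi\|\le3/2$, with a constant of the same form. At most $2^k$ multi-indices of order $k$ have a given support.

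We now put $z_b=J\sigma_b$ and examine each order. Note that $K$ is comparable with $\beta J(a^2+\eta^2)$. Since $\beta R\ge c_0/\eta$, any error of size $\beta J(\beta R)^2e^{-2\beta R}$ or smaller is $O(K\eta)$. The coefficients are, up to factorials, the joint cumulants of the integrals $\int_0^\beta\phi_i\phi_j\,dt$ for independent sites. If a site occurs in only one of these integrals, averaging over it gives the factor $a_\beta=a+O(e^{-2\beta R})$, the single-site mean of $\phi$.

\emph{Order one.} The coefficient of $\sigma_b$ is $\beta Ja_\beta^2=\beta Ja^2+O(K\eta)$.

\emph{Order two.} A repeated bond contributes a constant. Two adjacent bonds have $\psi_{\bf n}=a_\beta^2\,{\rm Var}(\int_0^\beta\phi\,dt)$, and
\[
{\rm Var}\Big(\int_0^\beta\phi\,dt\Big)=\frac{\beta r^2}{R}\tanh\beta R+O(\beta^2e^{-2\beta R})\le\frac{C\beta}{R}.
\]
Their contribution is therefore $O(K\eta)$.

\emph{Order three.} The matrix $\phi$ differs from its value at $a=0$ by $O(|a|)$. Setting $a=0$ thus changes $J^3\psi_{\bf n}$ by $O(\beta J|a|\eta^2)$. This is $O(K\eta)$, because $2|a|\eta\le a^2+\eta^2$.

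Let then $a=0$. Any term in which some site occurs only once is $O(\beta^3J^3e^{-2\beta R})$. The lattice has no triangles, so the only other term is one bond repeated three times. For two sites, with lower and upper levels labelled $0$ and $1$,
\[
\phi_i\phi_j|00\rangle=\tfrac34|11\rangle,\qquad \langle11|\phi_i\phi_j|11\rangle=1,
\]
and $|11\rangle$ has energy $4R$. The cubic term of the lowest eigenvalue is therefore $-(3/4)^2z^3/(4R)^2$. For $|z|\le1/\beta$, the other eigenvalues contribute $O(e^{-2\beta R})$ to $\ln Z$. Hence
\[
\psi_{\bf n}=\frac{9\beta}{256R^2}+O(\beta^3e^{-2\beta R}),
\]
which gives the second term of $\Je$.

\emph{Order $k\ge4$.} By (\ref{cauchy}), $J^k|\psi_{\bf n}|\le CK\eta\,(C\eta)^{k-4}$. Collecting the remainders according to their support gives the $w_X$.
\end{proof}

\section{Results and Discussion}
\label{res}

\subsection{Order at low temperatures}

\begin{theorem}
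\label{thm1}
Let $d\ge2$ and let $S$ be a half-odd integer. There are constants $c_1,c,C>0$, depending only on $d$ and $S$, such that the model (\ref{ham}) is ordered for all real $\Delta$ and $\Gamma$ whenever
\[
T\le c_1{\cal E}=c_1\frac{J^{2S}}{(J+|\Gamma|)^{2S-1}} .
\]
At these temperatures every state satisfies $\av{\sigma_0\sigma_x}\ge1-Ce^{-c{\cal E}/T}\ge\frac12$ for all $x$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{peierls}(ii) with $\bar\rho=e^{-c\beta{\cal E}}$, as allowed by Proposition \ref{wall}.
\end{proof}

The bound does not depend on $\Delta$. In particular, it holds on the rays $a=0$, where the MFA loses all order at strong field \cite{cp}. The MFA fails there because it couples each site only to the dipole moments of its neighbours, and the lower doublet has none. The doublet does carry an octupole moment, and the exchange couples these moments at third order.

\subsection{Limiting case: strong crystal field}

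Let $K_c$ be the critical coupling of the Ising model on $\mathbb Z^d$, and let $\theta_d=1/K_c$.

\begin{theorem}
\label{thm2}
Let $d\ge2$ and $S=3/2$, with $R$ and $\Je$ as in (\ref{Ra}) and (\ref{jeff}). There is $C=C(d)$ such that, whenever $R\ge CJ$, the model is
\begin{align*}
\mbox{ordered for}&\quad T<(1-CJ/R)\,\theta_d\Je,\\
\mbox{paramagnetic for}&\quad T>(1+CJ/R)\,\theta_d\Je .
\end{align*}
In this sense, for $\Delta=0$ and $\Gamma\to+\infty$,
\begin{equation}
\label{tc}
T_c=\frac{9\,\theta_d}{256}\,\frac{J^3}{\Gamma^2}\,\big[1+O(J/\Gamma)\big].
\end{equation}
\end{theorem}

\begin{proof}
We use two facts about the Ising model. For $K<K_c$ the Gibbs state is unique and its two-point function decays exponentially \cite{abf}. For $K>K_c$ the two-point function of the free state is bounded away from zero \cite{lebowitz}. By Griffiths' inequality, the same lower bound holds for limits of torus states. There are four ranges of temperature.

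(i) If $\beta J<c_0$ with $c_0$ small, the bond interaction in (\ref{path}) is uniformly small. Dobrushin's criterion \cite{georgii} gives exponential decay of all covariances, so the model is paramagnetic. We take $c_0$ so small that $K<K_c/2$ in this range. In the other ranges Proposition \ref{expansion} applies.

(ii) Proposition \ref{expansion} gives $\rho\le\exp(-2K+CK\eta)\le e^{-K}$. By Lemma \ref{peierls}, the model is ordered for $K\ge K_2$, where $K_2>2K_c$ depends only on $d$.

(iii) Let $K_c/2\le K\le K_2$. For any fixed $\lambda>0$ and small $\eta$, Proposition \ref{expansion} gives $\|w_X\|\le C\lambda^{-4}\eta\,\lambda^{|X|}$. Lemma \ref{compare} of the Appendix then yields
\begin{equation}
\label{sandwich}
\av{\sigma_A}^{\rm Ising}_{K-C\eta}\le\av{\sigma_A}\le\av{\sigma_A}^{\rm Ising}_{K+C\eta}
\end{equation}
for every set of sites $A$, where $\sigma_A=\prod_{i\in A}\sigma_i$. This gives order for $K>K_c+C\eta$ and exponential decay for $K<K_c-C\eta$.

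(iv) Let $K<K_c/2$. Raise $K$ to $K_c/2$ and replace the coefficients of the $w_X$ by their moduli. By the Griffiths-Ginibre inequality \cite{ginibre}, the correlations of the new model bound $|\av{\sigma_A}|$ from above. The new model satisfies (\ref{sandwich}) with $K=K_c/2$.

It remains to show that $M=0$ when $\beta J\ge c_0$ and $K<K_c-C\eta$. For disjoint sets $A,A'$ of odd size, the random-cluster representation gives
\[
\av{\sigma_A\sigma_{A'}}^{\rm Ising}\le\sum_{i\in A,\,j\in A'}\av{\sigma_i\sigma_j}^{\rm Ising}.
\]
By (iii) and (iv), $\av{\sigma_A\sigma_{A'}}$ therefore tends to zero as the two sets move apart.

Add sources $f\phi_0$ and $f'\phi_x$ to two of the bond operators. For fixed $\sigma$, the product of time averages has mean
\[
\av{\bar\phi_0\bar\phi_x}_\sigma=\beta^{-2}\big(\partial_f\ln Z_\sigma\,\partial_{f'}\ln Z_\sigma+\partial_f\partial_{f'}\ln Z_\sigma\big)\Big|_{f=f'=0}.
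\]
Lemma \ref{zerofree} covers these sources. Each derivative is thus a sum over connected supports containing the relevant bonds, and its terms obey bounds of the form (\ref{cauchy}). The mixed derivative is exponentially small in $|x|$. The first derivatives are uniformly approximated by even local polynomials in $\sigma$. Multiplying by $\sigma_0\sigma_x$ and averaging, we obtain $\av{\bar S_0^z\bar S_x^z}\to0$. Now (\ref{fb}) with $O=S_\Lambda^z$ gives $M=0$.
\end{proof}

Near the ray $\Delta=0$, $\Gamma>0$, one has $a\simeq3\Delta/4\Gamma$. The critical surface therefore has a valley whose width in $\Delta$ is of order $J$ and whose height is of order $J^3/\Gamma^2$. Equation (\ref{tc}) also shows that the power of $\Gamma$ in Theorem \ref{thm1} cannot be improved for $S=3/2$.

\subsection{Magnetisation and phase diagram at absolute zero}

In a sector of constant $\sigma$, (\ref{tau}) turns ${\cal H}$ into
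\begin{equation}
\label{tfim}
-J\sum_{\langle i,j\rangle}\tau_i^z\tau_j^z-g\sum_i\tau_i^x-h\sum_i\tau_i^z,\qquad h=\Delta-\frac\Gamma2+dJ,
\end{equation}
plus the constant $-N[dJ+5(\Delta+\Gamma)]/4$. This is the mapping of Ref.~\cite{oitmaa}, with $\Delta$ included.

Let $e_I(g,h)$ be the ground-state energy per site of (\ref{tfim}). It is even and concave in $h$. It is analytic for $h\ne0$, by the Lee-Yang theorem \cite{ly} for the Trotter approximants and Vitali's theorem. Put $\mu(g,h)=-\partial_he_I$ and $\mu_*(g)=\mu(g,0^+)$. There is a critical field $g_c\in(0,\infty)$ such that $\mu_*(g)>0$ if and only if $g<g_c$ \cite{bjornberg}.

\begin{theorem}
\label{thm3}
Let $d\ge2$ and $S=3/2$.

(a) On every torus, all ground states lie in the two sectors of constant $\sigma$. The limiting ground-state energy per site fails to be differentiable in $\Delta$ exactly on the segment
\[
\Delta=\Gamma/2-dJ,\qquad |\Gamma|<\Gamma_c=2g_c/\sqrt3 .
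\]

(b) If $h\ne0$, then $M\to|m_0|$ as $T\to0$, where $m_0=\frac12+\mu(g,h)$. For fixed $\Gamma$, $m_0$ vanishes at exactly one value of $\Delta$ if $\mu_*(g)<\frac12$, and nowhere otherwise. The first alternative holds for all $|\Gamma|\ge\Gamma_c$.

(c) If $\Delta=0$ and $\Gamma>0$, then $\liminf_{T\to0}M>0$.
\end{theorem}

\begin{proof}
(a) Let $\beta\to\infty$ in Proposition \ref{wall} and Lemma \ref{peierls}(i). The lowest energy in the sector $\sigma$ exceeds that in the uniform sector by at least $c\,{\cal E}n(\sigma)$. The rest follows from the properties of $e_I$ just recalled.

(b) We have $S_i^zS_j^z=\sigma_i\sigma_j\phi_i\phi_j$ and $\|\phi\|=3/2$. With $\phi_\Lambda$ the average of $\phi_i$ over $\Lambda$, Theorem \ref{thm1} gives
\begin{equation}
\label{Mphi}
\Big|M^2-\lim_\Lambda\av{\phi_\Lambda^2}\Big|\le Ce^{-c{\cal E}/T}.
\end{equation}
Every state is a translation-invariant equilibrium state, and so are almost all of its ergodic components \cite{simon}. The limit in (\ref{Mphi}) is the average, over these components, of the squared mean of $\phi_0$. In each component the mean of $(S_0^z)^2=\phi_0+\frac34$ lies between the one-sided derivatives of $-F$ with respect to $\Delta$, where $F$ is the free energy per site. By concavity and (a), both derivatives tend to $\frac54+\mu(g,h)$ as $T\to0$. Hence $M\to|m_0|$.

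For $h>0$ we have $m_0\ge\frac12$. For $g=0$ and $h<0$ we have $m_0=-\frac12$. For $g>0$ and $h<0$, the function $\mu$ is analytic, non-decreasing, and tends to $-1$ as $h\to-\infty$. It is not constant, since the fully polarised state does not minimise the energy per site. It therefore increases strictly from $-1$ to $-\mu_*(g)$, and the claim follows.

(c) Here $a=0$ in (\ref{ham3}). Choose the basis in which each $\sigma_i$ is the flip matrix. All off-diagonal entries of $-{\cal H}$ are then non-negative, and so are the entries of $e^{-\beta{\cal H}}$. Consequently $\av{\phi_0}\ge\av{P_0}$.

In the uniform sector, cover the lattice with dimers in the state $\cos\vartheta|00\rangle+\sin\vartheta|11\rangle$. The energy per site of (\ref{ham3}) is then $-\frac34J\vartheta+O(\vartheta^2)$. At low temperature, the mean energy per site is therefore below a negative number independent of $L$ and $T$.

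On the other hand, $\phi_i\phi_j$ vanishes when projected onto $P_i=P_j=0$. By the Cauchy-Schwarz inequality, the mean energy per site is at least $-CJ\av{P_0}^{1/2}$. Thus $\av{P_0}$ stays away from zero. Since $\av{\phi_\Lambda^2}\ge\av{\phi_0}^2$, (\ref{Mphi}) completes the proof.
\end{proof}

The zeros of $m_0$ form a line on which $M\to0$ while $\av{\sigma_0\sigma_x}\to1$ as $T\to0$. The order on this line is purely octupolar. Part (c) shows that the line avoids the ray $\Delta=0$, $\Gamma>0$, so the mean-field paramagnet on that ray is in fact a ferromagnet at low temperature.

The first-order segment meets $\Delta=0$ only if $\Gamma_c>2dJ$. Table \ref{tab} shows that, according to published numerical values of $g_c$, this does not happen on the square or the simple cubic lattice.

\begin{table}[ht]
\caption{\it Comparison with the MFA. The last two columns evaluate Theorems \ref{thm2} and \ref{thm3} with $\theta_2=2/\ln(1+\sqrt2)$ and the published estimates $\theta_3=4.5115$ \cite{ferrenberg} and $g_c/J=3.044$, $5.158$ \cite{blote}. The first MFA entry uses the mean-field value $g_c=2dJ$.}
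\label{tab}
\begin{center}
\begin{tabular}{lccc}
\hline\hline
 & MFA & $d=2$ & $d=3$\\
\hline
$\Gamma_c/2dJ$ & $1.155$ & $0.879$ & $0.993$\\
$T_c\Gamma^2/J^3$ for $\Delta=0$, $\Gamma\to+\infty$ & $0$ & $0.080$ & $0.159$\\
$T_c/2dJ$ for $\Delta=0$, $\Gamma\to-\infty$ & $1$ & $0.567$ & $0.752$\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

\subsection{Phase diagram in the $(\Delta,T)$ plane}

We finally show that the $O_{3/2}$--$O_{1/2}$ transition persists at positive temperature. As in Ref.~\cite{bc}, an infrared bound forbids a range of values of an order parameter. For $d\ge3$ let
\[
E(k)=\sum_{n=1}^d2(1-\cos k_n),\quad I_d=\int\frac{d^dk}{(2\pi)^d}\frac1{\sqrt{E(k)}},\quad W_d=\int\frac{d^dk}{(2\pi)^d}\frac1{E(k)},
\]
with integrals over $[-\pi,\pi]^d$.

\begin{theorem}
\label{thm4}
Let $d\ge3$ and $S=3/2$. Suppose that $g=\frac{\sqrt3}2|\Gamma|<J/I_d^2$, and take $t_1>0$ with $t_1^2<1-I_d\sqrt{g/J}$. At every sufficiently low $T>0$ there is a unique $\Delta_T$ at which $\av{(S^z_0)^2}$ jumps from at most $\frac54-t_1$ to at least $\frac54+t_1$. The model is ordered on both sides, and $\Delta_T\to\Gamma/2-dJ$ as $T\to0$.
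\end{theorem}

\begin{proof}
The Hamiltonian equals $\frac J2\sum_{\langle i,j\rangle}(S_i^z-S_j^z)^2$ plus real single-site terms. For $O=N^{-1/2}\sum_je^{ik\cdot j}S_j^z$ and $k\ne0$, Gaussian domination \cite{dls} gives $\av{|\bar O|^2}\le1/(\beta JE(k))$. We insert this in (\ref{fb}), sum over $k\ne0$ and let $L\to\infty$. The result is
\begin{equation}
\label{sumrule}
\av{(S_0^z)^2}-M^2\le\frac{W_dT}{J}+I_d\sqrt{g/J}.
\end{equation}

Suppose that $F$ is differentiable in $\Delta$ at the given point, and put $t=\av{\tau_0^z}$. All ergodic components then have the same mean of $\tau_0^z$. By (\ref{Mphi}), $M^2=(\frac12+t)^2+o(1)$ as $T\to0$, uniformly in $\Delta$. Since $\av{(S_0^z)^2}=\frac54+t$, (\ref{sumrule}) becomes
\[
1-t^2\le I_d\sqrt{g/J}+o(1).
\]
At low temperature, therefore, $|t|\ge t_1$ at every point of differentiability.

By concavity of $F$, these points are dense and $t$ is non-decreasing in $\Delta$, with limits $\pm1$ as $\Delta\to\pm\infty$. Hence $t$ jumps across $(-t_1,t_1)$ exactly once. For fixed $h\ne0$ we have $t\to\mu(g,h)$ as $T\to0$, and $\mu$ has the sign of $h$. This locates the limit of $\Delta_T$. Order on both sides follows from Theorem \ref{thm1}.
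\end{proof}

The Cauchy-Schwarz inequality gives $I_d^2\le W_d$, and $W_3=0.2527\ldots$ \cite{watson}. On the simple cubic lattice the theorem thus covers $|\Gamma|/6J\le0.76$, about three quarters of the segment present at $T=0$.

\section{Concluding Remarks}
\label{con}

For half-odd-integer spin and $d\ge2$, the model (\ref{ham}) orders at low temperature in every crystal field. For spin $3/2$, the mean-field paramagnet at $\Delta=0$ is replaced by a ferromagnet whose strong-field critical temperature is (\ref{tc}). The mean-field prediction of a first-order line between ordered phases is confirmed for $d\ge3$ in the range of Theorem \ref{thm4}.

Our results do not decide whether the tricritical and tetracritical points of Ref.~\cite{cp} survive in finite dimension. Those points lie at intermediate fields and temperatures, where we have only the lower bound of Theorem \ref{thm1}. It also remains to extend Theorem \ref{thm4} to the whole range $|\Gamma|<\Gamma_c$ and to $d=2$.

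\appendix
\section{}

The first lemma is a standard estimate for polymer models \cite{kp}. Consider a finite graph of maximum degree at most $m$, with weights $\zeta(Y)$ on its connected vertex sets. For a vertex set $W$, let $\Xi(W)=\sum_{W'\subset W}\prod_Y\zeta(Y)$, where $Y$ runs over the components of $W'$.

\begin{lemma}
\label{polymer}
Suppose that $|\zeta(Y)|\le\epsilon\lambda^{|Y|}$, with $\epsilon\le1$ and $em2^{m+1}\lambda\le\frac13$. Then $\Xi(W)\ne0$, and $|\Xi(W)/\Xi(W\setminus y)-1|\le\epsilon/2$ for all $y\in W$.
\end{lemma}

\begin{proof}
We use induction on $|W|$. Let $\bar Y$ consist of $Y$ and its neighbours. Then
\[
\Xi(W)=\Xi(W\setminus y)+\sum_{y\in Y\subset W}\zeta(Y)\,\Xi(W\setminus\bar Y).
\]
By induction, $|\Xi(W\setminus\bar Y)/\Xi(W\setminus y)|\le2^{(m+1)|Y|}$. At most $(em)^n$ connected sets of size $n$ contain $y$. The relative error is thus at most $\epsilon\sum_{n\ge1}3^{-n}=\epsilon/2$.
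\end{proof}

The second lemma uses the time slicing of Refs.~\cite{kt,bku}.

\begin{lemma}
\label{zerofree}
There are $t_0,\epsilon_0>0$, depending only on $d$, with the following property. Take a subgraph of the torus with $N'$ sites and a two-level system at each site. Let $U_b$ be arbitrary operators on its bonds with $\|U_b\|\le\epsilon_0R$, and let $\beta R\ge3t_0$. Then
\[
Z(U)=\Tr\exp\Big[-\beta\Big(2R\sum_iP_i-\sum_bU_b\Big)\Big]
\]
has an analytic logarithm, real at $U=0$, with $|\ln Z(U)|\le\beta RN'$.
\end{lemma}

\begin{proof}
Take $t_0\ge2$ and cut $[0,\beta]$ into at least three equal slices of length $\delta$, with $t_0/2\le\delta R\le t_0$. In each slice, expand in $U$ by the Dyson series and group the terms by the set $B$ of bonds that occur. The resulting operator factorises over the components of $B$, and its norm is at most $(e^{\epsilon_0t_0}-1)^{|B|}$. On every site not touched by $B$, expand the remaining factor as $(1-P_i)+e^{-2R\delta}P_i$.

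Call a pair (site, slice) active if it is touched by $B$ or carries $P_i$. Inactive pairs carry the rank-one projection $1-P_i$. The trace therefore factorises over the nearest-neighbour components $Y$ of the active set in space-time.

Given $Y$, there are at most $2^{d|Y|}$ choices of bonds, and the dimension of the trace is at most $2^{|Y|}$. Hence
\[
|\zeta(Y)|\le\Big(2^{d+1}\max\big\{e^{-t_0},(e^{\epsilon_0t_0}-1)^{1/2}\big\}\Big)^{|Y|}.
\]
Choose $t_0$ large and then $\epsilon_0$ small, so that Lemma \ref{polymer} applies. Then $Z(U)$ is a product of at most $\beta RN'$ analytic ratios, each within $\frac12$ of one. Summing their principal logarithms proves the lemma.
\end{proof}

The last lemma combines the random-cluster representation and Holley's inequality \cite{grimmett} with Lemma \ref{polymer}. For perturbations of finite range on the square lattice, Ref.~\cite{openai} treats the critical point itself. We need only a comparison, but in every dimension and with unbounded range.

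\begin{lemma}
\label{compare}
Given $0<K_1<K_2$ and $d$, there are $\lambda,\epsilon_1,C_1>0$ with the following property. Let $K_1\le K\le K_2$ and $\|w_X\|\le\epsilon\lambda^{|X|}$, with $\epsilon\le\epsilon_1$. On every torus, the measure with weight $\exp(K\sum_b\sigma_b+\sum_Xw_X)$ satisfies
\[
\av{\sigma_A}^{\rm Ising}_{K-C_1\epsilon}\le\av{\sigma_A}\le\av{\sigma_A}^{\rm Ising}_{K+C_1\epsilon}\qquad\mbox{for all }A.
\]
\end{lemma}

\begin{proof}
Put $\chi_b=(1+\sigma_b)/2$, $\chi_B=\prod_{b\in B}\chi_b$, $v=e^{2K}-1$ and $p=v/(1+v)$. Expand $\prod_X[1+(e^{w_X}-1)]$ and group the terms by the union $W'$ of the chosen sets $X$. This gives
\[
e^{\sum_Xw_X}=\sum_{W'}\prod_Y\Phi_Y,
\]
where $Y$ runs over the components of $W'$, and $\Phi_Y$ is a function of $(\chi_b)_{b\in Y}\in\{0,1\}^Y$.

For $\epsilon\le\frac12$ we have $|e^{w_X}-1|\le2\epsilon\lambda^{|X|}$. The sets that contribute to $\Phi_Y$ cover $Y$. Hence, for small $\lambda$,
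\[
|\Phi_Y|\le2\epsilon\,\lambda^{|Y|/2}\prod_{X\subset Y}(1+\lambda^{|X|/2})\le2\epsilon\,(e\sqrt\lambda)^{|Y|}.
\]
Write $\Phi_Y=\sum_{B\subset Y}\Phi_{Y,B}\chi_B$. M\"obius inversion gives $\sum_B|\Phi_{Y,B}|\le3^{|Y|}\sup|\Phi_Y|$.

The Ising weight is proportional to $\prod_b(1+v\chi_b)$, and
\[
\chi_B\prod_b(1+v\chi_b)=p^{-|B|}\sum_{\omega\supset B}v^{|\omega|}\chi_\omega .
\]
The full weight is therefore proportional to $\sum_\omega v^{|\omega|}\,\Xi_\omega\,\chi_\omega$, a sum over sets of bonds $\omega$. Here $\Xi_\omega$ is the polymer partition function on the graph of all bonds, with weights
\[
\zeta_\omega(Y)=\sum_{B\subset Y\cap\omega}p^{-|B|}\Phi_{Y,B},\qquad |\zeta_\omega(Y)|\le2\epsilon\,(3e\sqrt\lambda/p)^{|Y|}.
\]
For small $\lambda$, Lemma \ref{polymer} applies and gives $\Xi_\omega>0$. The partition function of the polymers that avoid a bond $b$ does not depend on whether $b\in\omega$. Comparing with it, we find
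\begin{equation}
\label{ratio}
\frac{1-\epsilon}{1+\epsilon}\le\frac{\Xi_{\omega\cup b}}{\Xi_{\omega\setminus b}}\le\frac{1+\epsilon}{1-\epsilon}.
\end{equation}

Summing over $\sigma$ gives a probability measure on $\omega$ proportional to $v^{|\omega|}\,\Xi_\omega\,2^{k(\omega)}$, where $k(\omega)$ counts clusters. The correlation $\av{\sigma_A}$ is the probability that every cluster contains an even number of sites of $A$. This event is increasing in $\omega$.

Given all other bonds, the odds that $b$ is present equal $v$ times the ratio in (\ref{ratio}), halved if the ends of $b$ are not otherwise connected. By Holley's inequality, the measure lies stochastically between the Ising random-cluster measures with parameters $v[(1+\epsilon)/(1-\epsilon)]^{\pm1}$. These correspond to couplings within $C_1\epsilon$ of $K$, and Griffiths' inequality completes the proof.
\end{proof}

\end{document}
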